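# Stroboscopic quench dynamics determines anomalous Floquet topology in multiband lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomalous Floquet invariants are defined through the micromotion, and in general the one-period evolution does not fix them. Existing stroboscopic quench schemes therefore rely on Dirac-type bands and on labels assigned to the band crossings. Here we prove that, for large classes of finite-range lattices, stroboscopic data are complete by themselves. For generic static hopping and an arbitrary on-site drive, the bulk Floquet operator determines the strong invariants of every gap. This holds for any number of bands, in any dimension, and in all ten symmetry classes. In even dimensions we give an explicit formula in which imaginary momentum replaces time. In two dimensions the hopping may also be modulated, which covers driven honeycomb lattices. A solvable example shows that the condition on the hopping cannot be dropped.

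*Introduction.*—A driven lattice can carry chiral edge modes although its bulk Floquet operator is the identity [1,2]. The invariants of Floquet phases are therefore built from the evolution throughout the period [2–4]. Measurement schemes obtain this information from a family of drives [5,6], from dynamics within the period [7], or from the response to magnetic flux [8].

Zhang, Zhang and Liu [9] proposed a purely stroboscopic alternative. They read the invariants $W_0$ and $W_\pi$ from time-averaged spin textures on band inversion surfaces (BISs) after a quench. The method was realized with cold atoms [10] and extended to arbitrary quench axes [11] and to $\mathbb Z_2$ phases [12]. It rests on Dirac-type Hamiltonians, or on a reduction to them. Each BIS must also be assigned to the $0$ or the $\pi$ gap, using the band structure or a frequency scan.

Some restriction is unavoidable. Appending the loop of Ref. [2] to a two-band drive preserves all stroboscopic data and shifts both invariants. This leaves open for which drives stroboscopic data actually determine the phase.

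We answer this question for broad classes of drives, with the following results.

(i) For generic static hopping and any on-site drive, the bulk Floquet operator determines all strong invariants, and even the open-boundary Floquet operator. No Dirac form, BIS labels or knowledge of the drive are needed.

(ii) If the hopping is known and irreducible, the time-averaged textures determine the drive itself.

(iii) In even dimensions, the winding numbers follow from an explicit formula in the Floquet operator.

(iv) In two dimensions, the winding numbers remain determined when the hopping is modulated too, provided the outermost hopping stays nondegenerate in a precise sense.

For (i) and (ii) we adapt the Phragmén–Lindelöf proof of Borg–Marchenko uniqueness theorems [13], with $e^{ik}$ as the spectral parameter. We know of no earlier use of it for Floquet topology. In (iv) the micromotion is not determined, and a different argument is required.

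*A two-band example.*—Consider the 2D model of Ref. [9],
$$H_{\rm s}=t_{\rm so}(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y)+(m_z-t_0\cos k_x-t_0\cos k_y)\sigma_z ,\tag{1}$$
driven by a Zeeman field of any strength, direction and waveform. Let $U(\mathbf k,t)$ be the propagator, and write the Floquet operator as
$$F(\mathbf k)=U(\mathbf k,T)=\sum_{\mathbf x}G_{\mathbf x}e^{i\mathbf k\cdot\mathbf x}.$$
The one-period amplitudes $G_{\mathbf x}$ decay faster than any exponential. Hence the data fix $F$ for all complex $\zeta=e^{ik_x}\neq0$.

At large $|\zeta|$ the Hamiltonian is dominated by $\zeta H_1$, where $H_1=-(t_0\sigma_z+it_{\rm so}\sigma_x)/2$. If $t_0^2\neq t_{\rm so}^2$, this term has a level splitting of order $|\zeta|$, compared with which every drive is weak. The micromotion is trivial there. The theorems below carry this fact back to real momenta.

*Generic $d$-dimensional lattices.*—Let $H(\mathbf k,t)$ be a Hermitian $N$-band Hamiltonian of finite range, bounded and $T$-periodic in $t$. Choose any lattice coordinates $\mathbf k=(k_1,\mathbf k_\perp)$ and write
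$$H=\sum_{n=-R}^{R}H_n(\mathbf k_\perp,t)\,\zeta^n,\qquad \zeta=e^{ik_1},\quad R\ge1 .\tag{2}$$
We call $H_R$ the outermost hopping.

For a static $H_{\rm s}$, a line of fixed $\mathbf k_\perp$ is *regular* if, as $\zeta\to\infty$,
$$H_{\rm s}=S(\zeta)\Big[\sum_aE_a(\zeta)P_a\Big]S(\zeta)^{-1}+O(1).\tag{3}$$
Here the $P_a$ are complementary coordinate projectors, and $S$ is holomorphic and invertible at $\infty$. The $E_a=\lambda_a\zeta^R+\cdots$ are polynomials with distinct $\lambda_a$. We call $H_{\rm s}$ regular if almost every line is.

Equation (3) holds in each of these cases:

- $H_R$ has $N$ distinct eigenvalues, by analytic perturbation theory.
- $R=1$ and $H_1$ is diagonalizable.
- $H_{\rm s}=\sum_ih_i\gamma_i$ is of Dirac form and $H_R^2\ne0$. Its two eigenprojectors are then holomorphic at $\infty$.

Regularity is generic. Indeed, one can choose coordinates in which a single hopping vector is outermost, so that $H_R$ is one hopping matrix times a phase. The model (1) is regular for all $t_0\neq0$. When $t_{\rm so}^2=t_0^2$, take $k_x=k_1$ and $k_y=k_1+k_\perp$, which gives $H_1^2=e^{ik_\perp}t_0^2/2$.

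After a quench from a momentum-independent state $\rho_0$, the stroboscopic time-averaged textures are the components of
$$\bar\rho(\mathbf k)=\lim_{M\to\infty}\frac1M\sum_{n<M}F^n\rho_0F^{-n}.$$
We say that two systems *have the same textures* at $\mathbf k$ if their $\bar\rho$ agree, either for one $\rho_0$ giving a nondegenerate $\bar\rho$, or for all $\rho_0$. For two bands, a single polarized state suffices away from the BISs.

**Theorem 1.** *Let $H^{(j)}=H^{(j)}_{\rm s}(\mathbf k)+V^{(j)}(\mathbf k_\perp,t)$ for $j=1,2$.*

*(a) Suppose both $H_{\rm s}^{(j)}$ are regular and $F^{(1)}=F^{(2)}$. Then*
$$U^{(2)}(\mathbf k,t)=L(\mathbf k_\perp,t)\,U^{(1)}(\mathbf k,t),\tag{4}$$
*with $L=1$ at $t=0$ and $t=T$. The two systems have the same Floquet operator on every slab or half-space bounded by planes of constant $x_1$. If they share the symmetries of an Altland–Zirnbauer class, their strong invariants agree in every gap.*

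*(b) Suppose $H^{(1)}_{\rm s}=H^{(2)}_{\rm s}$ and both drives are on-site. Take one or more regular lines through a common momentum, in any lattice directions, such that only scalars commute with all their matrices $H_{n\neq0}$. If the textures are the same on a segment of each line, then $V^{(2)}(t)-V^{(1)}(t)$ is a scalar for almost all $t$.*

A scalar term only moves the zero of quasienergy, so in (b) the textures fix the whole phase.

For the model (1) with $t_0t_{\rm so}\ne0$ and $t_0^2\neq t_{\rm so}^2$, one segment along $k_x$ is enough. Thus the observable measured in Ref. [9] determines $W_0$ and $W_\pi$ for every Zeeman drive, without any labelling. For the $d$-dimensional Dirac analogue of (1), the $d$ coordinate lines suffice.

*Reading out the invariants.*—Let $d$ be even. For a path $g(\mathbf k,s)$ of invertible matrices, define
$$w[g]=c_d\int_{{\rm BZ}\times{\rm path}}{\rm Tr}\,(g^{-1}dg)^{d+1}.$$
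Here $c_d$ is the usual normalization, with $c_2=1/24\pi^2$. Let $H_\varepsilon=(i/T)\log F$, with the branch cut in the gap $\varepsilon$. The gap invariant is [2,4]
$$W_\varepsilon=w[U]-w[e^{-iH_\varepsilon t}],$$
where $t$ runs over $[0,T]$. Only the first term involves the micromotion.

Suppose that $H_R(\mathbf k_\perp)$ has distinct eigenvalues for all $\mathbf k_\perp$ and is diagonal in a fixed, possibly nonorthogonal, basis. This is again the generic case. In that basis, reweight the measured amplitudes and take the polar decomposition:
$$F_r(\mathbf k)=\sum_{\mathbf x}r^{x_1}G_{\mathbf x}e^{i\mathbf k\cdot\mathbf x}=Q\,|F_r| .$$
Let $Q_{\rm d}$ be the diagonal part of $Q$. Define a path $\Gamma_r$ in three pieces:

1. the straight line from $Q_{\rm d}$ to $Q$;
2. the path $Q|F_r|^s$ for $0\le s\le1$;
3. the path $F_{r'}$, with $r'$ decreasing from $r$ to $1$.

**Theorem 2.** *Let $H=H_{\rm s}(\mathbf k)+V(\mathbf k_\perp,t)$ be as above, with $V$ of bounded variation ${\rm Var}\,V$ over a period. There is a constant $C$, depending only on $H_{\rm s}$, such that for all*
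$$r\ge r_*=C\,(1+\|V\|_\infty+{\rm Var}\,V)\,e^{C\|V\|_\infty T}$$
*the path $\Gamma_r$ consists of invertible matrices, and in every gap*
$$W_\varepsilon=w[\Gamma_r]-w[e^{-iH_\varepsilon t}].\tag{5}$$

The right side of Eq. (5) is computed from $F$ and the fixed basis alone. It applies to harmonic and square-wave drives of any amplitude.

*Modulating the hopping.*—Now let $d=2$, and let every term of $H$ depend smoothly on time. We allow $\mathbf k=k_1\mathbf u+\kappa\mathbf u'$ with any independent integer vectors $\mathbf u,\mathbf u'$. Then $(k_1,\kappa)$ covers the Brillouin zone finitely many times, and Eq. (2) holds with $k_\perp=\kappa$.

**Theorem 3.** *Consider two such drives, with common $\mathbf u,\mathbf u'$ and $R$. Suppose there is an angle $\theta$ such that, for each drive and all $\kappa,t$, the $N$ eigenvalues of $e^{i\theta}H_R(\kappa,t)$ have distinct imaginary parts. If $F^{(1)}=F^{(2)}$, then $W^{(1)}_\varepsilon=W^{(2)}_\varepsilon$ in every gap.*

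The hypothesis is open, and it places no condition on the other hoppings, the on-site terms or the frequency.

As an application, take the honeycomb lattice with any sublattice offset $\Delta(t)$ and
$$H_{AB}=J_1(t)e^{i\mathbf k\cdot\mathbf a_1}+J_2(t)e^{i\mathbf k\cdot\mathbf a_2}+J_3(t).$$
Set $\mathbf k\cdot\mathbf a_{1,2}=\kappa\pm k_1$. The outermost hopping has eigenvalues $\pm\sqrt{J_1J_2^*}$. With $\theta=\pi/2$, the hypothesis becomes
$$J_1(t)J_2(t)^*\notin(-\infty,0]\quad\text{for all }t.\tag{6}$$

Condition (6) covers two standard drives:

- Modulation of positive hopping amplitudes, as in the experiment of Ref. [6]. Equation (5) also extends to this case (Sec. III).
- Circular shaking, $J_l=Je^{iK\sin(\omega t-2\pi l/3)}$, for $|K|<\pi/\sqrt3$. This includes the anomalous phase at $K=1.5$ studied in Ref. [5].

Within the class (6), no two topologically distinct drives share a Floquet operator.

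*Limits and accuracy.*—The step drive of Ref. [2] evades Theorem 3 because its outermost hopping is degenerate. Static hopping alone does not remove the ambiguity either.

**Proposition.** *There is a static, nonregular, ten-band 2D lattice with two bounded on-site drives that have the same Floquet operator, and have $W_\varepsilon=+1$ and $W_\varepsilon=-1$, respectively, in every gap.*

The data needed above are standard. The textures after one period, starting from $N$ basis states and from their equal superposition, give $F(\mathbf k)$ up to a phase. For traceless $H$, the condition $\det F=1$ reduces this phase to a constant, that is, to a choice of quasienergy zero. Equation (5) is stable under small deformations of the path, so finitely many $G_{\mathbf x}$ of finite accuracy suffice.

The required accuracy can nevertheless be severe. The weights $r^{x_1}$ amplify errors, and our bound on $r_*$ grows exponentially with the drive strength. No accuracy can be uniform over all regular lattices. To see this, add a generic hopping of size $\eta$ to the example in the Proposition. It becomes regular and keeps its invariants, while the two Floquet operators differ only by $O(\eta)$. Where the BIS rule of Ref. [9] applies, it remains the cheaper measurement.

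*Conclusion.*—For generic static hopping with on-site driving, and for an open class of fully modulated 2D lattices, the Floquet operator determines the anomalous topology. The information usually sought in the micromotion is also present in the spatial tails of the one-period propagator. Whether Theorem 3 extends to higher dimensions, or to every drive whose $H_R$ has simple spectrum, remains open.

---

## SUPPLEMENTAL MATERIAL

Section I contains two lemmas. Sections II–IV prove the three theorems, and Sec. V proves the Proposition.

Throughout, $U$ is holomorphic in $\zeta\ne0$, and $\|U^{\pm1}\|\le e^{C|\zeta|^R}$ for $|\zeta|\ge1$ and $0\le t\le T$. The asymptotic methods for differential equations that we use are classical [14].

### I. Floquet modes at complex momentum

**Lemma 1.** *Let $D(t)=\sum_aE_a(t)P_a$ and $B(t)$ be bounded and $T$-periodic, with $\|B\|\le b$ and ${\rm Im}(E_a-E_{a+1})\ge g>0$. There is a constant $c=c(N)>4$ such that, if $g\ge cb$, the propagator of $D+B$ on $[0,T]$ is*
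$$[1+X(t)]\;e^{-i\int_0^tD}\;Y(t)\;[1+X(0)]^{-1}.\tag{S1}$$
*Here $X$ is periodic with $\|X\|\le\min(\tfrac12,cb/g)$, and $Y$ is block diagonal with $\|Y^{\pm1}-1\|\le e^{2bT}-1$.*

*Proof.* Let the subscripts d and o denote the block-diagonal and off-diagonal parts. For off-diagonal $X$, the substitution $\psi=(1+X)\phi$ turns the generator into $D+B'$, with $B'=(B+BX)_{\rm d}$, provided that
$$i\dot X-[D,X]=(B+BX)_{\rm o}-XB'.$$
The block $(a,a')$ of the left side is $i\dot X_{aa'}-(E_a-E_{a'})X_{aa'}$. For a periodic source, this linear equation has a unique bounded solution, found by integrating from $-\infty$ or from $+\infty$. That solution is periodic, and its norm is at most $1/g$ times that of the source.

For $g\ge cb$, the full equation is therefore a contraction on the set $\sup\|X\|\le\frac12$, and its solution obeys $\|X\|\le cb/g$. Finally, let $Y$ solve $i\dot Y=B'Y$ with $Y(0)=1$, and note that $\|B'\|\le2b$. ∎

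Suppose a periodic change of basis $S(t)$ brings $H$ to the form $D+B$. Then the projectors
$$\Pi_a=S(0)[1+X(0)]\,P_a\,[1+X(0)]^{-1}S(0)^{-1}\tag{S2}$$
commute with $F$. On the range of $\Pi_a$, the log-moduli of the eigenvalues of $F$ lie within $2bT$ of $\int_0^T{\rm Im}E_a\,dt$. These groups of eigenvalues are disjoint, so the $\Pi_a$ are spectral projectors of $F$.

We also use the Phragmén–Lindelöf theorem [15] in the following form.

**Lemma 2.** *Let $f$ be holomorphic for $|\zeta|\ge1$, with $|f|\le Ce^{C|\zeta|^R}$. Suppose $f=O(|\zeta|^M)$ on finitely many rays that cut the plane into sectors of opening less than $\pi/R$. Then $f=O(|\zeta|^M)$ in all directions.*

### II. Static hopping: proof of Theorem 1

Fix a line that is regular for both systems, and set $L=U^{(2)}(U^{(1)})^{-1}$.

Consider a ray $\zeta=re^{i\alpha}$. For all but finitely many $\alpha$, the numbers ${\rm Im}(\lambda_a\zeta^R)$ of each system are distinct, and we label them in decreasing order. In the basis $S(\zeta)$ of Eq. (3), Lemma 1 applies with $b$ bounded and $g\to\infty$. It gives, for large $r$,
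$$\|U^{(j)}\Pi_a^{(j)}\|\le Ce^{t\,{\rm Im}E_a^{(j)}},\qquad \|\Pi^{(j)}_a(U^{(j)})^{-1}\|\le Ce^{-t\,{\rm Im}E^{(j)}_a}.\tag{S3}$$

We claim that on this ray, for large $r$,
$$\Pi^{(1)}_a=\Pi_a^{(2)},\qquad{\rm Im}\big(E_a^{(1)}-E_a^{(2)}\big)=O(1).\tag{S4}$$

*Case (a).* The two Floquet operators agree for all $\zeta$ by analytic continuation. The log-moduli of their eigenvalues form clusters of bounded width, whose separations diverge. The clusters, their spectral projectors, and their positions up to $O(1)$ therefore depend only on $F$. This proves Eq. (S4).

*Case (b).* The $E_a$ are common to both systems. Equal textures imply $[F^{(1)},F^{(2)}]=0$, for the following reason. Each $F$ commutes with its own $\bar\rho$, which settles the case of a nondegenerate $\bar\rho$. If instead all $\rho_0$ are used, the span of the resulting $\bar\rho$ is the commutant of $F$, so the two commutants coincide.

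The commutator vanishes on a segment, and hence for all $\zeta$. So $\Pi_a^{(1)}$ and $\Pi^{(2)}_a$ commute, and their difference $\Delta$ satisfies $\Delta^3=\Delta$. By Eq. (S2), both projectors tend to $S(\infty)P_aS(\infty)^{-1}$. Once $\|\Delta\|<1$, it follows that $\Delta=0$. This proves Eq. (S4).

*Independence of $k_1$.* By Eqs. (S3) and (S4),
$$L=\sum_a\big(U^{(2)}\Pi_a\big)\big(\Pi_a(U^{(1)})^{-1}\big)$$
is bounded on the ray. The same holds for $L^{-1}$. Lemma 2, with the larger of the two ranges, shows that both are bounded as $\zeta\to\infty$.

Unitarity on $|\zeta|=1$ gives $L(\zeta)=[L(1/\zeta^*)^{-1}]^\dagger$, so $L$ is also bounded as $\zeta\to0$. By Liouville's theorem, $L$ is independent of $\zeta$. It obeys
$$i\dot L=H^{(2)}L-LH^{(1)}.\tag{S5}$$

*Conclusion of (a).* Continuity in $\mathbf k_\perp$ extends the result to all lines, which is Eq. (4).

In real space, $L$ acts within layers of constant $x_1$. It therefore commutes with the projector onto any slab or half-space, and Eq. (S5) also holds for the truncated Hamiltonians. Since $L(0)=L(T)=1$, their Floquet operators coincide.

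The periodized evolutions $Ue^{iH_\varepsilon t}$ of the two systems differ by the factor $L$, which is a loop with the symmetries of the class. In the classification of Ref. [4], this factor adds the class of $L$. A loop that is independent of one momentum has no strong component, so the strong invariants agree.

*Conclusion of (b).* On each chosen line, the coefficients of $\zeta^n$ with $n\ne0$ in Eq. (S5) give $[H_n,L]=0$. On all these lines $L$ equals its value at the common momentum, so that value is a scalar. Equation (S5) then reads $V^{(2)}-V^{(1)}=i\dot L/L$. ∎

### III. Explicit formula: proof of Theorem 2

We work in the basis where $H_R$ is diagonal. The functional $w$ is unaffected by this constant change of basis. We show that, on $|\zeta|=r$, the unitary polar factor of $U(\zeta,\mathbf k_\perp,t)$ is nearly diagonal at all times. All estimates are uniform in $\mathbf k_\perp$ and $\arg\zeta$.

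#### A. Factorization of the propagator

For large $r$ we have $H_{\rm s}=SDS^{-1}$, with $S=1+O(1/r)$ and $D={\rm diag}(E_a)$, where $|E_a-E_{a'}|\ge r^R/C$. Put $B=S^{-1}VS$ and $b=\sup\|B\|\le C\|V\|_\infty$. Assume first that $V$ is smooth.

Define $X_{aa'}=-B_{aa'}/(E_a-E_{a'})$ for $a\neq a'$, and $X_{aa}=0$. The substitution $\psi=S(1+X)\phi$ gives the generator ${\rm diag}(e_a)+\mathcal E$, where
$$e_a=E_a+B_{aa},\qquad(1+X)\,\mathcal E=BX-XB_{\rm d}-i\dot X .$$
Once $\|X\|\le\frac12$, it follows that
$$\eta:=e^{2bT}\int_0^T\|\mathcal E\|\,dt\le Ce^{2bT}\,\frac{b^2T+{\rm Var}\,V}{r^R}.$$

Let $\Phi(t)={\rm diag}\,\exp(-i\int_0^te_a)$. The matrix $m\Phi$ solves the transformed equation if
$$m_{aa'}(t)=\delta_{aa'}-i\int_{t_{aa'}}^te^{-i\int_s^t(e_a-e_{a'})}\,(\mathcal Em)_{aa'}(s)\,ds .$$
Choose $t_{aa'}=0$ if ${\rm Im}(E_a-E_{a'})\le0$, and $t_{aa'}=T$ otherwise. The exponential kernel is then bounded by $e^{2bT}$. For small $\eta$ the equation is a contraction, and $m=1+O(\eta)$. Therefore
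$$U(t)=A(t)\,\Phi(t)\,A(0)^{-1},\qquad A=S(1+X)m=1+O(\delta),\tag{S6}$$
where $\delta=\eta+(1+b)/r$. For $r\ge r_*$, the number $\delta$ is as small as we wish if the constant in $r_*$ is large enough.

#### B. The polar factor

Unitary polar factors are stable under multiplicative perturbations, however ill-conditioned the matrix is [16]. We include the short argument.

Deform $A(t)$ and $A(0)^{-1}$ linearly to $1$ in Eq. (S6). The resulting family $M$ obeys $M'=K_1M+MK_2$ with $K_{1,2}=O(\delta)$. Write its singular value decomposition as $M=u\,{\rm diag}(\sigma_i)\,v^\dagger$, and set $Z=u^\dagger M'v$. The polar factor $Q=uv^\dagger$ satisfies
$$(u^\dagger Q'v)_{ij}=\frac{Z_{ij}-Z_{ji}^*}{\sigma_i+\sigma_j},\qquad|Z_{ij}|\le\|K_1\|\sigma_j+\|K_2\|\sigma_i .$$
Hence $Q'=O(\delta)$. The polar factor $Q(t)$ of $U(t)$ is thus within $O(\delta)$ of that of $\Phi(t)$, which is diagonal. We conclude that
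$$\|Q(t)-Q_{\rm d}(t)\|\le\tfrac12\qquad(0\le t\le T).\tag{S7}$$
For general $V$ of bounded variation, mollify in time. This increases neither the norm nor the variation, and Eq. (S7) survives the limit.

#### C. Stokes' theorem

Build the path $\Gamma_r$ from $U(t)$ instead of $F$, for every $t\in[0,T]$. By Eq. (S7), this is a two-parameter family of invertible matrices over the Brillouin zone. Its four sides are:

- the identity, at $t=0$;
- the path $\Gamma_r$, at $t=T$;
- the physical evolution $U(\mathbf k,t)$;
- the diagonal matrices $Q_{\rm d}(t)$.

The form ${\rm Tr}(g^{-1}dg)^{d+1}$ is closed, and it vanishes on diagonal matrices for $d\ge2$. Stokes' theorem gives $w[\Gamma_r]=w[U]$, which is Eq. (5). ∎

*Amplitude modulation.* Suppose that $R=1$ and $H_1=f(t)\,S\,{\rm diag}(\lambda_a)\,S^{-1}$, with distinct constants $\lambda_a$. Suppose also that $H$, $S(\mathbf k_\perp,t)$ and $f>0$ are smooth and periodic.

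Replace $U$ by $S(t)^{-1}US(0)$. This multiplies the periodized evolution by factors independent of $k_1$, so $W_\varepsilon$ is unchanged. Reparametrize time so that $f=1$. The generator becomes $\zeta\,{\rm diag}(\lambda_a)$ plus a term whose norm and variation are bounded uniformly in $|\zeta|\ge1$. Nothing more was used above, so Eq. (5) holds for large $r$ in the basis $S(\mathbf k_\perp,0)$.

The honeycomb lattice with $J_{1,2}>0$ has this form, with $f=\sqrt{J_1J_2}$ and eigenvectors $(\sqrt{J_1}e^{i\kappa},\pm\sqrt{J_2})$. The integrals are then divided by the degree of the cover.

### IV. Modulated hopping: proof of Theorem 3

#### A. The difference of invariants is a residue

For a matrix function $\Psi(\zeta,\kappa,t)$, put $\xi_i=\Psi^{-1}\partial_i\Psi$. Define
$$\{a,b\}={\rm Tr}(a_\zeta b_\kappa-a_\kappa b_\zeta),\qquad\mathcal K[\Psi]=\int_0^T\{\xi,\dot\xi\}\,dt .$$
This two-form is known from the theory of group-valued moment maps [17].

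The identity $\dot\xi_i=\partial_i\xi_t+[\xi_i,\xi_t]$ gives
$$\{\xi,\dot\xi\}=\{\xi,\partial\xi_t\}+2\,{\rm Tr}\,\xi_t[\xi_\zeta,\xi_\kappa].$$
Integrate the first term by parts over the momentum torus, and use $\partial_\zeta\xi_\kappa-\partial_\kappa\xi_\zeta=-[\xi_\zeta,\xi_\kappa]$. It contributes $-{\rm Tr}\,\xi_t[\xi_\zeta,\xi_\kappa]$. Hence
$$\oint_{|\zeta|=1}d\zeta\int_0^{2\pi}d\kappa\;\mathcal K[U]=8\pi^2\nu\,w[U],$$
where $\nu\ne0$ is the degree of the cover.

The two systems have the same $H_\varepsilon$. Therefore
$$8\pi^2\nu\,\big(W_\varepsilon^{(2)}-W_\varepsilon^{(1)}\big)=\oint\Omega\,d\zeta,\qquad\Omega(\zeta)=\int d\kappa\,\big(\mathcal K[U^{(2)}]-\mathcal K[U^{(1)}]\big).\tag{S8}$$
The function $\Omega$ is holomorphic for $\zeta\neq0$, and it is bounded by $Ce^{C|\zeta|^R}$ for $|\zeta|\ge1$. We show that its residue vanishes.

#### B. Floquet solutions in sectors

There are $2R$ rays on which $\zeta^R\in e^{i\theta}\mathbb R$. Take a narrow sector $\Sigma$ around one of them, and let $\kappa$ vary in a narrow complex strip. By the hypothesis and compactness, the eigenvalues of $\zeta^RH_R$ have imaginary parts separated by at least $|\zeta|^R/C$ there. Label them in decreasing order.

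*Diagonalization.* Locally in $\kappa$, choose an eigenvector matrix of $H_R$ that is periodic in $t$ and holomorphic in $\kappa$. Then make successive substitutions $1+S_n(\kappa,t)\zeta^{-n}$.

The $n$th substitution removes the off-diagonal term of order $\zeta^{R-n}$. This is possible because the eigenvalues are distinct, and because the time derivative enters only at order $\zeta^{-n}$. For any $M$, finitely many steps give
$$S^{-1}HS-iS^{-1}\dot S=D+O(\zeta^{-M}),$$
where $S$ is a polynomial in $1/\zeta$ and $D$ is a diagonal Laurent polynomial.

Lemma 1 now applies, with $X$ and $Y-1$ of order $\zeta^{-M}$. In particular, the common operator $F$ has simple spectrum for large $\zeta\in\Sigma$. Its projectors $\Pi_a$ are holomorphic and are shared by the two systems.

*A common frame.* Choose nonvanishing eigenvectors $s_a(\kappa)$ of $H^{(1)}_R(\kappa,0)$ that are holomorphic and periodic in $\kappa$. They exist because line bundles on an annulus are trivial. Put
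$$Z=(\Pi_1s_1,\dots,\Pi_Ns_N),\qquad\Psi^{(j)}=U^{(j)}Z .$$
By Eq. (S2) for the first system, $Z$ has an asymptotic expansion in $1/\zeta$ with invertible leading term. In either system, $Z$ equals $S(0)[1+X(0)]$ times a diagonal matrix. Equation (S1) then gives
$$\Psi=m\,e^{\Lambda},\qquad m\sim\sum_{n\ge0}m_n(\kappa,t)\,\zeta^{-n},\tag{S9}$$
uniformly for $0\le t\le T$, with $m_0$ invertible. Here $\Lambda$ is the part of $-i\int_0^tD$ that contains positive powers of $\zeta$.

*Matching.* The decomposition (S9) is unique. Indeed, two choices of $\Lambda$ differ by a polynomial without constant term whose real part is bounded on $\Sigma$, and such a polynomial is zero.

Thus $m$ and $\Lambda$ do not depend on the local choices or on $M$, and they are periodic in $\kappa$. Since $\Psi^{(1)}=\Psi^{(2)}$ at $t=0$ and $t=T$, uniqueness also shows that the two systems have the same $m$ and $\Lambda$ at these times.

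*Derivatives.* By Cauchy's estimates, the expansion of $m$ can be differentiated in $\zeta$ and $\kappa$ on a smaller sector and strip. The equation $\dot m=-iHm-m\dot\Lambda$ shows that $\dot m$ has an expansion too, and integration in $t$ identifies it as $\sum_n\dot m_n\zeta^{-n}$. With $\mu_i=m^{-1}\partial_im$, we obtain
$$\mu_\zeta,\ \dot\mu_\zeta=O(\zeta^{-2}),\qquad\mu_\kappa,\ \dot\mu_\kappa=O(1).\tag{S10}$$

#### C. Vanishing of the residue

Since $Z$ is independent of time,
$$\mathcal K[UZ]-\mathcal K[U]=\{\partial Z\,Z^{-1},\,F^{-1}\partial F\}.$$
The right side is the same for both systems. On $\Sigma$ we may therefore replace $U^{(j)}$ by $\Psi^{(j)}$ in Eq. (S8).

For $\Psi=me^\Lambda$ we have
$$\xi_i=e^{-\Lambda}\mu_ie^\Lambda+\partial_i\Lambda,\qquad\dot\xi_i=e^{-\Lambda}\big(\dot\mu_i+[\mu_i,\dot\Lambda]\big)e^\Lambda+\partial_i\dot\Lambda .$$
Because $\Lambda$ is diagonal, all exponentials cancel in the trace:
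$$\{\xi,\dot\xi\}=\{\mu,\dot\mu\}+2\,{\rm Tr}\big([\mu_\zeta,\mu_\kappa]\dot\Lambda\big)+\{\mu,\partial\dot\Lambda\}+\{\partial\Lambda,\dot\mu\}+\{\partial\Lambda,\partial\dot\Lambda\}.$$
Now use the identities
$$[\mu_\zeta,\mu_\kappa]=\partial_\kappa\mu_\zeta-\partial_\zeta\mu_\kappa,\qquad\{\partial\Lambda,\dot\mu\}=\partial_t\{\partial\Lambda,\mu\}+\{\mu,\partial\dot\Lambda\}.$$
They give
$$\{\xi,\dot\xi\}=\{\mu,\dot\mu\}+\partial_t\{\partial\Lambda,\mu\}+\partial_\zeta\alpha_\kappa-\partial_\kappa\alpha_\zeta,\qquad\alpha_i={\rm Tr}\big(\Lambda\,\partial_i\dot\Lambda-2\mu_i\dot\Lambda\big).$$

The four terms contribute to $\Omega$ as follows.

1. The first is $O(\zeta^{-2})$, by Eq. (S10).
2. The second depends only on the values at $t=0$ and $t=T$, so it cancels between the two systems.
3. The third is the $\zeta$-derivative of an expansion in integer powers of $\zeta$, so it has no $1/\zeta$ term.
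4. The fourth integrates to zero over $\kappa$.

In each of the $2R$ sectors, $\Omega$ is therefore a polynomial plus $O(\zeta^{-2})$. The gaps between the sectors are narrower than $\pi/R$, so Lemma 2 shows that $\Omega$ has at most a pole at infinity. Its Laurent series must then agree with the expansion in any one sector, and so it has no $1/\zeta$ term. Equation (S8) gives $W^{(1)}_\varepsilon=W_\varepsilon^{(2)}$. ∎

### V. A nonregular lattice: proof of the Proposition

Take two orbitals $1,2$ without hopping, and four dimers $(a_l,b_l)$ with bond vectors $\boldsymbol\delta_l=0,\ \mathbf e_1,\ \mathbf e_1+\mathbf e_2,\ \mathbf e_2$ for $l=1,\dots,4$. Define
$$H_{\rm s}=J\sum_le^{i\mathbf k\cdot\boldsymbol\delta_l}|a_l\rangle\langle b_l|+{\rm h.c.},\qquad V_l=\tfrac{\sqrt3}2J\big(|1\rangle\langle a_l|+|b_l\rangle\langle2|\big)+{\rm h.c.}$$
Each step of the drive applies one $V_l$ for a time $\pi/J$. The first drive uses the order $1,2,3,4$, and the second uses $1,4,3,2$.

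*Floquet operator.* During step $l$, the orbitals $1,a_l,b_l,2$ form a perfect-transfer chain [18]. Up to conjugation by ${\rm diag}(e^{i\mathbf k\cdot\boldsymbol\delta_l},e^{i\mathbf k\cdot\boldsymbol\delta_l},1,1)$, its Hamiltonian is $JI_x$, where $I_x$ is the spin-$\frac32$ matrix.

The operator $e^{-i\pi I_x}$ equals $i$ times the reflection of the chain. The step therefore acts on each of the pairs $(1,2)$ and $(a_l,b_l)$ as $i\tau_l$, where
$$\tau_l=\begin{pmatrix}0&e^{i\mathbf k\cdot\boldsymbol\delta_l}\\e^{-i\mathbf k\cdot\boldsymbol\delta_l}&0\end{pmatrix}.$$
It acts on the other three dimers as $-1$. Since $\tau_4\tau_3\tau_2\tau_1=\tau_2\tau_3\tau_4\tau_1=1$, both drives have
$$F=1\oplus\bigoplus_l(-i\tau_l),$$
with flat, gapped spectrum $\{1,\pm i\}$.

*Invariants.* The group $SU(4)$ is simply connected. So the path $e^{-is\pi I_x}$, $0\le s\le1$, is homotopic with fixed ends to the rotations $e^{is\pi\sigma_x/2}$ acting separately on the two pairs. Conjugation by the diagonal phases preserves this homotopy. The whole evolution thus deforms, with $F$ fixed, into a direct sum of five two-band evolutions.

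Each dimer block depends on $\mathbf k$ only through $\mathbf k\cdot\boldsymbol\delta_l$, so it contributes nothing to $W_\varepsilon$. The $(1,2)$ block is the four-step loop of Ref. [2], which has winding number $\pm1$. On this block the two drives are related by the reflection $k_1\leftrightarrow k_2$, so their winding numbers are opposite. By Theorem 1(a), $H_{\rm s}$ is not regular in any lattice direction. ∎
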